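\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Gluing convex projective $3$--manifolds in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Benoist, a closed $3$--manifold with an indecomposable properly convex projective structure has only hyperbolic pieces. Ballas, Danciger and Lee asked whether the converse holds. We prove that it holds up to finite covers, for arbitrary gluing maps, when the pieces cover the Bianchi orbifolds of $\ZZ[i]$ or $\ZZ[\sqrt{-2}]$ and are glued along a tree. We also prove it, up to finite covers and with no arithmetic assumption, for doubles of atoroidal manifolds along non-toral boundary.
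\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

A \emph{properly convex projective structure} on a $3$--manifold $N$ identifies $N$ with the quotient of a properly convex domain of $\mathbb{RP}^3$ by a discrete group of projective transformations. Hyperbolic structures are examples. Unlike hyperbolic structures, however, convex projective structures can extend across the tori of the JSJ decomposition. Benoist~\cite{Ben} proved that if $N$ is closed and the structure is indecomposable, then all the geometric pieces of $N$ are hyperbolic. The converse was posed as a problem by Danciger~\cite{DHM} and by Ballas--Danciger--Lee~\cite{BDL}.

The converse is a matching problem. One has to deform the hyperbolic structure of each piece until its cusps become totally geodesic tori, in such a way that the holonomies agree on the two sides of every torus. The possible holonomies of a torus form a $6$--dimensional space, and each side supplies only half of the dimensions. In the solutions known to us the gluing map respects some symmetry of the pieces. It is a similarity of the cusp cross sections in~\cite{Ben,BDL}, and it matches the slopes determined by two reflections in~\cite{BV}.

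In this paper we allow finite covers, and we solve the matching problem for gluing maps that respect no symmetry at all. We say that a compact $3$--manifold is \emph{virtually convex} if some finite cover carries a properly convex projective structure whose boundary, if any, consists of principal totally geodesic tori (cf.~\S\ref{subsec:kites}).

\begin{theorem}\label{thm:main}
Let $N$ be a compact orientable irreducible $3$--manifold with empty or toral boundary. Suppose that every JSJ piece of $N$ is a finite cover of $\HH^3/\PGL_2(\ZZ[i])$ or of $\HH^3/\PGL_2(\ZZ[\sqrt{-2}])$, and that the dual graph of the decomposition is a tree. Then $N$ is virtually convex.
\end{theorem}

There is no hypothesis on the gluing maps. In particular, the cusp shapes on the two sides of a torus may be arbitrarily far apart in Teichm\"uller space. The admissible pieces include every orientable manifold tiled by regular ideal octahedra, such as the complements of the Whitehead link and of the Borromean rings. The dual graph is automatically a tree for rational homology spheres and for link exteriors in $S^3$. Holonomies of properly convex structures on orientable $3$--manifolds lift to $\SL_4(\RR)$, so the theorem has the following consequence.

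\begin{corollary}
If $N$ is as in Theorem~\ref{thm:main}, then a finite index subgroup of $\pi_1N$ has a discrete faithful representation into $\SL_4(\RR)$.
\end{corollary}

In the opposite direction, the same method handles non-arithmetic pieces when the gluing does respect a symmetry.

\begin{theorem}\label{thm:double}
Let $Q$ be a compact orientable irreducible atoroidal $3$--manifold whose boundary is non-empty and contains no torus. If the double of $Q$ is irreducible and all of its JSJ pieces are hyperbolic, then it is virtually convex.
\end{theorem}

The JSJ tori in Theorem~\ref{thm:double} cross $\partial Q$, and the cusp shapes on their two sides are in general different. Blayac--Viaggi~\cite{BV} construct convex structures on certain doubles of this kind without passing to a cover.

We do not settle the virtual converse to Benoist's theorem in general, and we say nothing about the manifold $N$ itself. The limits of the method are described in \S\ref{sec:examples}.

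\subsection*{Summary of the main technique}

We work with pieces whose universal cover contains a family of \emph{mirrors}, colored white and black, which cut each horosphere into rectangles. We first deform the hyperbolic structure, keeping the mirrors totally geodesic, and then bend along the mirrors. The holonomy of a cusp splits into two $2\times2$ blocks, one for each color. Its four weights form a figure that we call a \emph{kite}, whose axes are the two directions of the rectangles (cf.~\S\ref{sec:mirrors}).

A kite with given axes has four parameters. Two of them are linear in the bending and are subject to homological constraints. We show that in finite covers these two can be split repeatedly, with mean zero, along either axis. The other two measure how much the bending oscillates, and in finite covers they can be prescribed exactly (cf.~\S\ref{sec:covers} and \S\ref{sec:realizing}).

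Kites with different axes can still be matched. A triangle together with its orthocenter is a kite in three ways, one for each altitude, and the two sides of a torus may use different altitudes. Finally, conjugating by the commensurator of a Bianchi group rotates the axes at almost all lifts of a given cusp through a common angle. This puts the axes in the required position, whatever the gluing map (cf.~\S\ref{sec:bianchi}).

\subsection*{Motivation}

The gluing equations of Ballas--Casella~\cite{BC} were designed to study convex projective structures on cusped $3$--manifolds. Two of their tetrahedra of flags can be glued along a face in a $1$--parameter family of ways. We use the same freedom along entire totally geodesic surfaces, where it is the bending of Johnson--Millson~\cite{JM}.

Several other ideas come from earlier work. The effect of bending on a cusp was analyzed by Ballas--Marquis~\cite{BM}, and simultaneous bending along orthogonal hypersurfaces by Bobb~\cite{Bobb}. Blayac--Viaggi~\cite{BV} use bending to turn the rotation around a cone singularity into a diagonalizable element, which is also how our cusps are opened. Repeated splitting along coordinate directions is the lamination procedure of the calculus of variations. What is new here is the control of all boundary holonomies in finite covers, and the matching of kites with different axes.

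\subsection*{Organization of paper}

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:mirrors} computes the holonomy of a bent cusp, and Section~\ref{sec:covers} constructs the bending data. Section~\ref{sec:realizing} combines the two and proves Theorem~\ref{thm:double}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bianchi}, and Section~\ref{sec:examples} contains examples.

\section{Background}\label{sec:background}

Throughout, $M=\HH^3/\Gamma$ is an orientable cusped hyperbolic $3$--manifold of finite volume. We do not distinguish $M$ from its compact core.

\subsection{Kites and totally geodesic boundary}\label{subsec:kites}

For a torus $T$ let $V_T=H^1(T;\RR)$. We identify $V_T$ with $V_{T'}$ for every finite cover $T'$ of $T$. A representation $\pi_1T\to\GL_4(\RR)$ that is diagonalizable with positive eigenvalues has four \emph{weights} in $V_T$, namely the logarithms of its eigencharacters. If the weights of two such representations differ by a translation, then the representations are conjugate in $\PGL_4(\RR)$.

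A \emph{frame} is an ordered pair $F=(X,Y)$ of distinct lines of $V_T$, called its \emph{base line} and \emph{apex line}. If $\xi$ spans $X$ and $\eta$ spans $Y$, then an \emph{$F$--kite} is a set
\[
\{a_1\xi,\ a_2\xi,\ b_1\eta,\ b_2\eta\},\qquad\text{with}\quad a_1a_2<0<b_1b_2\quad\text{and}\quad b_1\neq b_2 .
\]
Its \emph{trace} is the sum of its four points, and it is \emph{symmetric} if $a_1=-a_2$. One point of a kite lies in the interior of the triangle spanned by the other three. Every non-zero real multiple of a kite is a kite.

A totally geodesic boundary torus of a properly convex manifold is \emph{principal} if it admits a convex thickening. We use the following two results.

\begin{theorem}[\cite{CLT,BDL}]\label{thm:path}
Let $\rho_u:\Gamma\to\GL_4(\RR)$, $u\in[0,1]$, be a continuous path of representations, where $\rho_0$ is the hyperbolic holonomy. Suppose that for $u>0$ every peripheral subgroup is diagonalizable with positive eigenvalues, and that its weights form a kite. Then $\rho_1$ is the holonomy of a properly convex structure on $M$ with principal totally geodesic boundary.
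\end{theorem}

Indeed, by \cite[Thm.~0.2]{CLT} the set of $u$ for which $\rho_u$ is the holonomy of a properly convex structure with generalized cusps is open, and it contains $0$. For $u>0$ these cusps are collars of principal totally geodesic tori, as in the proof of \cite[Thm.~1.3]{BDL}. The set is then closed by \cite[Thm.~1.5]{BDL}.

\begin{theorem}[{\cite[Thm.~1.4]{BDL}}]\label{thm:glue}
Suppose that finitely many properly convex $3$--manifolds are glued along pairs of principal totally geodesic tori, by maps under which the peripheral holonomies are conjugate in $\PGL_4(\RR)$. Then each component of the result has a properly convex structure that extends the given ones.
\end{theorem}

\subsection{Finite covers}\label{subsec:finite_covers}

The group $\Gamma$ is virtually compact special~\cite{Wise}. We need two consequences.
\begin{enumerate}
\item[(S)] The product of two geometrically finite subgroups of $\Gamma$ is closed in the profinite topology (\cite{Wise} and \cite[Cor.~1.4]{MM}).
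\item[(O)] Each peripheral subgroup $P_j$ has a finite index subgroup $\dot P_j$ with the following property. For any finite index subgroups $P_j'\leq\dot P_j$, some finite index normal subgroup of $\Gamma$ meets each $P_j$ exactly in $P_j'$. This holds because the corresponding Dehn filling is residually finite \cite[Thm.~2]{Ein} and contains each $P_j/P_j'$~\cite{Osin}.
\end{enumerate}

Let $T$ be a boundary torus of $M$, with cusp point $p\in\partial\HH^3$, and let $\Gamma_1\leq\Gamma$ have finite index. The $\Gamma_1$--orbits in $\Gamma p$ correspond to the tori over $T$ in $\HH^3/\Gamma_1$. The \emph{proportion} of an orbit is the fraction of the cosets $\Gamma_1\gamma$ for which $\gamma p$ lies in it. This is also the degree of the corresponding torus over $T$, divided by $[\Gamma:\Gamma_1]$. Thus any $\Gamma_1$--invariant data attached to the points of $\Gamma p$ have a \emph{distribution at $T$}, which does not change when $\Gamma_1$ is replaced by a smaller subgroup. Frames and weights at $\gamma p$ are always transported to $V_T$ by $\gamma$.

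A \emph{mixture} on $M$ is a finite list of objects, each defined on its own finite cover of $M$, together with positive rational probabilities. Its distribution at $T$ is the corresponding average.

\begin{lemma}\label{lem:assemble}
Let $N$ be a compact orientable irreducible $3$--manifold whose JSJ pieces are hyperbolic. Suppose that each piece carries a mixture of properly convex structures with principal totally geodesic boundary, whose peripheral holonomies are diagonalizable with positive eigenvalues. If at every JSJ torus the weights, modulo translation, have the same distribution on both sides, then $N$ is virtually convex.
\end{lemma}

\begin{proof}
Let $n$ be sufficiently divisible. By (O) we may pass to further covers in which every torus over a torus $T$ corresponds to the subgroup $n\,\pi_1T$. Take enough copies of these covers that each piece is covered with the same total degree $d$, divided according to the probabilities of its mixture. If a set of weights has probability $q$ at $T$, then it occurs on exactly $qd/n^2$ tori on each side of $T$. Pair these tori, and glue them by lifts of the gluing map of $N$. The result covers $N$, and Theorem~\ref{thm:glue} applies.
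\end{proof}

\section{Bending along mirrors}\label{sec:mirrors}

\subsection{Mirror systems}\label{subsec:systems}

A \emph{mirror system} on $M$ is a locally finite set $\cH$ of planes of $\HH^3$, each colored white or black, together with a lattice $G$ of isometries commensurable with $\Gamma$, such that:
\begin{enumerate}
\item $G$ preserves $\cH$ and its coloring, and contains the reflection $r_W$ in each $W\in\cH$;
\item two planes of $\cH$ are disjoint, unless they have different colors and are orthogonal;
\item either every cusp point lies on a white plane and a black plane that cross (the \emph{two-colored} case), or there are no black planes and every cusp point lies on a white plane (the \emph{one-colored} case).
\end{enumerate}
From now on $\Gamma_1,\Gamma_2,\dots$ denote finite index subgroups of $\Gamma\cap G$.

Fix a $G$--invariant family of horospheres. The planes of one color through a cusp point $p$ form a \emph{strand}. They are parallel, and they are evenly spaced because the strand is invariant under reflection in each of them. Choose Euclidean coordinates $(\xi,\eta)$ on the horosphere at $p$ so that the white strand is $\eta\in d\ZZ$. The black strand, if there is one, is then $\xi\in d'\ZZ$. We regard $\xi$ and $\eta$ as elements of $V_T$, and call $(\RR\xi,\RR\eta)$ the \emph{frame of $\cH$ at $p$}. Its lines are the eigenlines of a reflection in $G$, so they are rational. An orientation of a strand orders its planes and co-orients them.

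A \emph{wall cocycle} is a real function $t$ on co-oriented planes of $\cH$ that changes sign with the co-orientation and is invariant under some $\Gamma_1$. Its \emph{trace} at $p$ is
\[
x\xi+y\eta\in V_T ,
\]
where $y$ is the average of $t$ per unit length along the white strand, in the direction of increasing $\eta$. The number $x$ is the analogous average along the black strand, and is zero in the one-colored case.

Suppose that a wall cocycle $\sigma$ has trace zero. Then its partial sums $\sigma_k$ along a strand are periodic. Writing $\langle\cdot\rangle$ for the average over $k$, we define the \emph{stretch} of the strand to be
\[
K(\sigma)=\langle e^{\sigma_k}\rangle\,\langle e^{-\sigma_k}\rangle\geq1 .
\]

\subsection{A symmetric hyperbolic deformation}

Fix a number $\lambda>0$ for each $G$--orbit of cusp points.

\begin{lemma}\label{lem:open}
There is a continuous family of representations $\rho_s:G\to\mathrm{O}^+(3,1)$, for small $s\geq0$, such that $\rho_0$ is the inclusion and the following holds at each cusp point $p$ when $s>0$.
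\begin{enumerate}
\item A translation $\gamma\in G$ fixing $p$ is sent to a screw motion about a fixed axis, with translation length $s\lambda\,\xi(\gamma)$ and rotation angle $\theta\,\eta(\gamma)$, where $\theta=s\lambda+o(s)$.
\item The reflections of the white strand are sent to reflections in planes that contain the axis, and consecutive planes meet at angle $\theta d$.
\item The reflections of the black strand are sent to reflections in planes orthogonal to the axis, and consecutive planes are at distance $s\lambda d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Gamma_1$ normal in $G$. At each cusp of $\Gamma_1$ let $\alpha$ generate the translations in $\Gamma_1$ parallel to the white planes. By Thurston's Dehn surgery theorem \cite[Ch.~5]{Thu}, the deformations of $\Gamma_1$ near the complete structure are parametrized, up to conjugacy, by the complex lengths of the elements $\alpha$ up to sign. Moreover, ratios of complex lengths in a cusp group converge to the corresponding ratios of Euclidean translations. Let $\rho_s$ be the deformation in which each $\alpha$ has real length $s\lambda\,\xi(\alpha)$.

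These lengths are invariant under $G$. Hence for each $g\in G$ there is a unique isometry $\rho_s(g)$, close to $g$, that conjugates $\rho_s(\gamma)$ to $\rho_s(g\gamma g^{-1})$ for all $\gamma\in\Gamma_1$. This extends $\rho_s$ continuously to $G$, and reflections are sent to reflections.

A white reflection $r$ at $p$ commutes with $\alpha$, so the plane of $\rho_s(r)$ contains the axis of $\rho_s(\alpha)$. A black reflection inverts $\alpha$, so its plane is orthogonal to this axis. Conjugation by $r$ preserves translation lengths and reverses rotation angles. Therefore the former are proportional to $\xi$ and the latter to $\eta$. This proves (1) for $\gamma\in\Gamma_1$. It follows for the other translations by taking roots, since their rotation angles are small. Applying (1) to the product of two consecutive reflections gives (2) and (3).
\end{proof}

\subsection{The holonomy of a bent cusp}

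For $W\in\cH$ and $\tau\in\RR$ let
\[
b(W,\tau)=I+(e^\tau-1)\,\tfrac12\bigl(I-\rho_s(r_W)\bigr).
\]
This matrix multiplies the pole of $\rho_s(r_W)$ by $e^\tau$ and fixes its plane pointwise. Let $t$ be a $\Gamma_1$--invariant wall cocycle, and let $o\in\HH^3$ be a base point. Given $\gamma\in\Gamma_1$, take a generic path from $o$ to $\gamma o$. Suppose it crosses $W_1,\dots,W_n$, co-oriented along the path, and set
\[
\rho_{s,t}(\gamma)=b(W_1,t(W_1))\cdots b(W_n,t(W_n))\,\rho_s(\gamma).
\]
Crossing planes have commuting reflections, and hence commuting matrices $b$. So the product does not depend on the path, and $\rho_{s,t}:\Gamma_1\to\GL_4(\RR)$ is a homomorphism.

\begin{lemma}\label{lem:cusp}
Let $t=\sigma+sm$, where the wall cocycle $\sigma$ has trace zero at $p$ and the wall cocycle $m$ has trace $x\xi+y\eta$. For small $s>0$, the restriction of $\rho_{s,t}$ to the stabilizer of $p$ is conjugate to
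\[
\gamma\mapsto\exp(\xi(\gamma)A)\oplus\exp(\eta(\gamma)B),
\]
where $A$ and $B$ are real $2\times2$ matrices with
\begin{align*}
\tr A&=sx, & \det A&=-s^2\bigl(\lambda^2K_b(\sigma)+o(1)\bigr),\\
\tr B&=sy, & \det B&=s^2\bigl(\lambda^2K_w(\sigma)+o(1)\bigr).
\end{align*}
Here $K_b$ and $K_w$ are the stretches of the black and white strands. The error terms are uniform as $\sigma$ ranges over a compact set of $\Gamma_1$--invariant cocycles. Up to conjugacy, each of $A$ and $B$ depends only on $s$, on the $G$--orbit of $p$, and on the sequence of values of $t$ along its own strand. In the one-colored case the eigenvalues of $A$ are exactly $\pm s\lambda$.
\end{lemma}

\begin{proof}
Move the base point so close to $p$ that its orbit under the cusp group can be joined by paths that cross only planes through $p$. Write $\RR^{3,1}=E'\oplus E$, where $E'$ is the plane of the axis in Lemma~\ref{lem:open} and $E$ is its orthogonal complement. The white poles lie in $E$ and the black poles lie in $E'$. Hence all the matrices involved preserve this splitting, and each color acts on only one summand.

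Let $R$ be the rotation of $E$ by $\theta d$, and let $D(\tau)=\diag(e^\tau,1)$ in an orthonormal basis that starts with the pole of the $0$th white plane. The $k$th white plane contributes $R^kD(t_k)R^{-k}$. If $\eta(\gamma)=nd$ with $n>0$, then $\gamma$ acts on $E$ by
\[
\Bigl(\prod_{k=1}^nR^kD(t_k)R^{-k}\Bigr)R^n=\prod_{k=1}^nR\,D(t_k).
\]
Now $t_k=\sigma_k-\sigma_{k-1}+sm_k$ and $\sigma_n=\sigma_0$, so this product is conjugate to
\[
\prod_{k=1}^nD(\sigma_{k-1})\,R\,D(-\sigma_{k-1})\,D(sm_k)
=I+nd\begin{pmatrix}sy&-\theta\langle e^{\sigma_k}\rangle\\ \theta\langle e^{-\sigma_k}\rangle&0\end{pmatrix}+O(s^2).
\]
Take $n$ to be the least positive shift of the strand by the cusp group, and let $B$ be $1/(nd)$ times the logarithm of the product. The estimate for $\det B$ follows. The determinant of the product is exactly $e^{sndy}$, which gives $\tr B=sy$.

The computation on $E'$ is the same, with $R$ replaced by a Lorentz boost of length $s\lambda d'$. Both off-diagonal entries then have the same sign. In the one-colored case $\gamma$ acts on $E'$ by $\rho_s(\gamma)$.
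\end{proof}

\section{Wall cocycles on finite covers}\label{sec:covers}

Every plane belongs to many strands, so bending along it affects many cusps. In this section we use finite covers to separate these effects. We fix one color. Its planes are disjoint, so they are dual to a tree $\mathcal T$, in which each strand is a line.

\subsection{Strand circles}

\begin{lemma}\label{lem:circles}
Every $\Gamma_1$ has a finite index subgroup $\Gamma_2$, acting on $\mathcal T$ without inversions, such that in the finite graph $\cG=\mathcal T/\Gamma_2$:
\begin{enumerate}
\item every strand wraps around an embedded circle, and at least two such \emph{strand circles} occur;
\item oriented strands that wrap around the same oriented circle are $\Gamma_1$--equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Gamma_1$ acts without inversions and has at least two cusps. Let $H(W)$ be the stabilizer in $\Gamma_1$ of a co-oriented plane $W$. It is a Fuchsian group of finite covolume.

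There are finitely many $\Gamma_1$--orbits of pairs of consecutive planes in oriented strands. Suppose that two different orbits of pairs have their first entries in the same $\Gamma_1$--orbit, and likewise their second entries. Then they can be represented by $(W,W')$ and $(W,gW')$, with $g\in\Gamma_1\setminus H(W)H(W')$. By (S) there is a finite index normal subgroup $\Gamma'\leq\Gamma_1$ such that $g\notin\Gamma'H(W)H(W')$ for each of these finitely many $g$. Thus two consecutive pairs whose entries lie in the same $\Gamma'$--orbits are $\Gamma_1$--equivalent.

A consecutive pair determines its oriented strand, because the two planes are tangent at the cusp point. No element of $\Gamma_1$ reverses a strand. It follows that strands do not backtrack in $\mathcal T/\Gamma'$, so they wrap around finitely many immersed cycles.

By M.~Hall's theorem~\cite{Hall}, each of these cycles lifts to an embedded circle in some finite cover of the graph. Let $\cG$ be a finite regular cover that factors through all of these covers, and let $\Gamma_2$ be the corresponding subgroup of $\Gamma'$. Every strand then wraps around an embedded circle of $\cG$. Two oriented strands on the same oriented circle contain consecutive pairs with the same image in $\mathcal T/\Gamma'$. This proves (2). There are at least two circles because $\Gamma_1$ has at least two cusps.
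\end{proof}

Distinct embedded circles of a graph have non-proportional homology classes. So for each strand circle $C$ we can fix a primitive class $\chi_C\in H^1(\cG;\ZZ)$ that vanishes on $C$ and on no other strand circle. We also fix an orientation of $C$, and an edge $e_C$ of $C$ with the induced orientation.

The map $\Gamma_2\to\pi_1\cG$ is onto. Hence every function on the oriented edges of a finite cover of $\cG$ that changes sign with the orientation defines a wall cocycle.

\subsection{Prescribing the trace}

\begin{lemma}\label{lem:split}
For each $\Gamma_1$--orbit of cusp points, choose a finitely supported probability measure on the apex line of its frame, with rational masses and mean zero. Then there is a wall cocycle, supported on the white planes, whose trace is distributed on each orbit according to the chosen measure. In the two-colored case the same holds for the base line and the black planes.
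\end{lemma}

\begin{proof}
Fix a strand circle $C$. By Lemma~\ref{lem:circles}, its strands all come from a single $\Gamma_1$--orbit. Write the measure chosen for this orbit as the uniform distribution on a list $y_0\eta,\dots,y_{q-1}\eta$, where $\eta$ increases along $C$. Then $\sum y_j=0$.

Let $L$ be the product of the numbers $|\chi_C(C')|$ over the other strand circles $C'$, and let $n=qL$. In the cyclic cover of $\cG$ defined by $\chi_C$ modulo $n$, the edge $e_C$ has lifts $e^0,\dots,e^{n-1}$. Give $e^i$ the value $|C|\,d\,y_{\lfloor i/L\rfloor}$, where $|C|$ is the number of edges of $C$. Give all other edges the value zero.

The circle $C$ has $n$ lifts, each containing exactly one $e^i$. They occur in equal proportions because $\chi_C$ is primitive. So the trace has the required distribution on the strands over $C$.

Now consider a lift of another strand circle $C'$. Either it misses all the $e^i$, or it traverses, once each and in the same direction, those $e^i$ for which $i$ lies in a certain coset of the subgroup generated by $\chi_C(C')$. This coset is a union of cosets of $L\ZZ/n\ZZ$, and on each of these the values sum to zero. So the trace vanishes on the strands over $C'$.

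The sum of these cocycles over all $C$ is the required cocycle.
\end{proof}

\subsection{Prescribing the stretch}

Let $I(\kappa)=\frac1{2\pi}\int_0^{2\pi}e^{\kappa\sin u}\,du$. This function is even, $I(0)=1$, and $I(\kappa)\to\infty$ as $\kappa\to\infty$.

\begin{lemma}\label{lem:stretch}
Let $\Gamma_1$ and $\cG$ be as in Lemma~\ref{lem:circles}, and let $\kappa_{\max},\varepsilon>0$. There are wall cocycles $\sigma^C$ of the given color and of trace zero, one for each strand circle $C$, with the following properties. Let $\sigma=\sum_C\kappa_C\sigma^C$, where $0\leq\kappa_C\leq\kappa_{\max}$.
\begin{enumerate}
\item For every $\Gamma_1$--invariant wall cocycle $m$, any two oriented strands over the same oriented circle carry the same sequence of values of $(\sigma,m)$, up to a shift.
\item The stretch of a strand over $C$ differs from $I(\kappa_C)^2$ by less than $\varepsilon$.
\end{enumerate}
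\end{lemma}

\begin{proof}
Choose distinct large primes $n_C$. Fix $C$ and write $n=n_C$. Let $e_C^*\in H^1(\cG;\ZZ)$ be the class that counts signed passages through $e_C$, let $L=\max_{C'}|\chi_C(C')|$, and put
\[
\psi_C=e_C^*+\lfloor n/2L\rfloor\,\chi_C .
\]
Then $\psi_C(C)=1$. For $C'\neq C$, the ratio $\psi_C(C')/n$ tends to $\chi_C(C')/2L$ as $n\to\infty$, so it stays away from the integers. In particular $\psi_C$ is non-zero modulo $n$ on every strand circle.

In the cyclic cover defined by $\psi_C$ modulo $n$, give the $i$th lift of $e_C$ the value $\frac{2\pi}n\cos\frac{2\pi i}n$, and give all other edges the value zero. This is $\sigma^C$. A strand that meets the lifts of $e_C$ runs through all of them cyclically, so $\sigma^C$ has trace zero.

Along a strand over $C$, the index $i$ increases by one at each turn around $C$. The partial sums of $\sigma^C$ are therefore $\sin\frac{2\pi i}n+O(1/n)$, up to an additive constant. Along any other strand the partial sums are $O(1/n)$, since they are real parts of geometric sums whose ratio stays away from $1$. This proves (2) once all the primes are large.

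Two strands over a circle $C'$ differ only in their initial positions in the cyclic covers. One turn around $C'$ changes the position in the cover associated with $C$ by a unit modulo $n_C$. By the Chinese remainder theorem, a suitable number of turns aligns all these positions at once. The values of $m$ depend only on edges of $\cG$, so (1) follows.
\end{proof}

\section{Realizing kites}\label{sec:realizing}

\subsection{The realization theorem}

The next result says that, for a two-colored system, the trace is the only obstruction to prescribing kites at all cusps.

\begin{theorem}\label{thm:realize}
Let $\cH$ be a mirror system on $M$, and let $m$ be a $\Gamma_1$--invariant wall cocycle. For each $\Gamma_1$--orbit of cusp points, choose a kite
\[
k=\{a_1\xi,\ a_2\xi,\ b_1\eta,\ b_2\eta\}
\]
for the frame of $\cH$, whose trace equals the trace of $m$. If $\cH$ is one-colored, assume also that $a=|a_1|=|a_2|$ depends only on the $G$--orbit, and that $b_1b_2>a^2$.

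Then there is a finite index subgroup $\Gamma_3\leq\Gamma_1$ with the following property. For all sufficiently small $s>0$, the manifold $\HH^3/\Gamma_3$ has a properly convex structure with principal totally geodesic boundary, whose weights at each cusp are $sk$.
\end{theorem}

\begin{proof}
In the one-colored case let $\lambda=a$. In the two-colored case let $\lambda$ be a constant such that $\lambda^2$ is smaller than all the numbers $|a_1a_2|$ and $b_1b_2$.

Apply Lemma~\ref{lem:circles} to $\Gamma_1$, once for each color. For a white strand circle $C$ let $\Pi_C=b_1b_2$, and for a black one let $\Pi_C=|a_1a_2|$. These numbers are well defined by Lemma~\ref{lem:circles}(2), and $\Pi_C>\lambda^2$. Choose $\kappa_{\max}$ and $\varepsilon$ so that
\begin{equation}\label{eq:box}
\lambda^2(1+\varepsilon)<\Pi_C<\lambda^2\bigl(I(\kappa_{\max})^2-\varepsilon\bigr)\qquad\text{for all }C .
\end{equation}
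Let $\sigma^C$ be the cocycles of Lemma~\ref{lem:stretch}, for both colors, and let $\Gamma_3\leq\Gamma_1$ preserve all of them. From now on $\Gamma_3$ is fixed.

For $\kappa=(\kappa_C)$ in the cube $0\leq\kappa_C\leq\kappa_{\max}$, put $\sigma=\sum\kappa_C\sigma^C$ and consider $\rho_{s,\sigma+sm}$. Define $f_C(\kappa)=s^{-2}\det B$ if $C$ is white, and $f_C(\kappa)=-s^{-2}\det A$ if $C$ is black. Here $A$ and $B$ are the matrices of Lemma~\ref{lem:cusp} at any cusp point that has a strand over $C$. By Lemma~\ref{lem:stretch}(1), the value does not depend on the choice of cusp point.

For small $s$, Lemma~\ref{lem:cusp}, Lemma~\ref{lem:stretch}(2) and \eqref{eq:box} show that $f_C<\Pi_C$ on the face $\kappa_C=0$, and that $f_C>\Pi_C$ on the face $\kappa_C=\kappa_{\max}$. By the Poincar\'e--Miranda theorem there is a point $\kappa$ at which $f_C=\Pi_C$ for every $C$. The traces of $A$ and $B$ are given exactly by Lemma~\ref{lem:cusp}. Hence, at every cusp, $A$ has eigenvalues $sa_1,sa_2$ and $B$ has eigenvalues $sb_1,sb_2$. In the one-colored case the statement about $A$ holds by the choice of $\lambda$. So the weights of $\rho_{s,\sigma+sm}$ are $sk$.

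It remains to prove convexity. Join the hyperbolic holonomy to $\rho_{s,\sigma+sm}$ by the two paths
\[
s'\mapsto\rho_{s',\,s'm}\quad(0\leq s'\leq s),\qquad\text{and}\qquad u\mapsto\rho_{s,\,u\sigma+sm}\quad(0\leq u\leq1).
\]
The function $u\mapsto\log K(u\sigma)$ is convex and non-negative, and it vanishes at $0$. Therefore $1\leq K(u\sigma)\leq K(\sigma)$ for $0\leq u\leq 1$. Also $\lambda^2K_w(\sigma)=b_1b_2+o(1)$. So along the second path Lemma~\ref{lem:cusp} gives
\[
\det A<0<\det B\qquad\text{and}\qquad(\tr B)^2-4\det B\geq s^2\bigl((b_1-b_2)^2+o(1)\bigr)>0 .
\]
The same holds along the first path, with $s'>0$ in place of $s$, because $\lambda^2<b_1b_2$. Thus, away from the initial point, every peripheral subgroup is diagonalizable and its weights form a kite. Theorem~\ref{thm:path} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

Let $N$ be the double of $Q$, and let $\iota$ be its reflection. We may choose the JSJ tori to form an $\iota$--invariant family~\cite{MS}. Since $Q$ is atoroidal and has no torus in its boundary, each of these tori crosses $\partial Q$. Hence $\iota$ preserves each torus and each piece. We may assume that it acts on each piece by an isometry~\cite{DL}.

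The lifts of the fixed surface of $\iota$ form a one-colored mirror system on each piece. The lattice $G$ consists of the deck transformations and the lifts of $\iota$. The $G$--orbits of cusp points correspond to the boundary tori of the piece. At a JSJ torus $T$, the frame consists of the eigenlines of $\iota$ on $V_T$, so it is the same on both sides.

Choose a symmetric kite $k_T$ for this frame. Take its two points on the apex line so far from the origin that $b_1b_2>a^2$ holds in the coordinates of both sides. The trace $z_T$ of $k_T$ lies on the apex line. By Lemma~\ref{lem:split}, each piece has a wall cocycle whose trace at each boundary torus $T$ equals $z_T$ or $-z_T$, each with proportion $1/2$. Assign the kites $k_T$ and $-k_T$ accordingly, and apply Theorem~\ref{thm:realize} to all the pieces with the same $s$. The weights then have the same distribution on both sides of each torus, and Lemma~\ref{lem:assemble} applies. \qed

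\section{Bianchi pieces}\label{sec:bianchi}

\subsection{Compatible frames}\label{subsec:compatible}

Let $T$ be a torus, and fix an orientation of $V=V_T$. The inner products on $V$, up to scale, form a hyperbolic plane. A cusp with cross section $T$ determines a point of this plane, which we call its \emph{shape}.

The inner products for which a given frame is orthogonal form a geodesic, which we orient towards the end determined by the base line. The \emph{opposite} frame, obtained by exchanging the two lines, gives the opposite orientation. The frame of a mirror system is orthogonal for the shape of the cusp. Suppose that the geodesics of two frames cross. Then the angle between the oriented geodesics is twice the acute angle between the base lines, measured in the inner product at the crossing point.

We say that $F=(X,Y)$ and $F'=(X',Y')$ are \emph{compatible} if their geodesics cross and the acute angle $\gamma$ between $X$ and $X'$ satisfies
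\[
\pi/4<\gamma<\pi/2,\qquad\gamma\neq\pi/3 .
\]

\begin{lemma}\label{lem:triangle}
Let $F$ and $F'$ be compatible. Then there is an $F$--kite $k(F,F')$ that is a translate of a symmetric $F'$--kite, and whose trace lies on neither line of $F$. If the frames are rational, then so are the kites.
\end{lemma}

\begin{proof}
Use the inner product for which both frames are orthogonal. Choose $v\in X'$ non-zero, and rational if $X'$ is rational. Let $w$ be the point where $Y'$ meets the line through $v$ parallel to $X$. The triangle with vertices $-v,v,w$ is isosceles with base angles $\gamma>\pi/4$, so it is acute. Let $h$ be its orthocenter. Then $\{-v,v,w,h\}$ is a symmetric $F'$--kite.

The side $[v,w]$ is parallel to $X$. The altitude from $-v$ is parallel to $Y$, contains $h$, and has its foot in the interior of $[v,w]$. Translating this foot to the origin gives an $F$--kite $k(F,F')$. The $X$--component of its trace vanishes only if the foot is the midpoint of $[v,w]$, that is, only if $\gamma=\pi/3$. The $Y$--component of the trace of a kite never vanishes. Finally, all the points in the construction are intersections of lines that are rational when the frames are.
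\end{proof}

The kite $k(F,F')$ is well defined up to a non-zero real factor. Write its trace as $x\xi+y\eta$, where $\xi\in X$ and $\eta\in Y$ form a positively oriented basis. The \emph{sign} of the pair $(F,F')$ is the sign of $xy$.

Replacing both frames by their opposites rotates the whole construction by $\pi/2$. This preserves compatibility and the sign. Replacing only one of them changes $\gamma$ to $\pi/2-\gamma$. So compatibility and the sign make sense for unordered frames. If two unordered frames are compatible, then each ordering of one determines a compatible ordering of the other.

\begin{lemma}\label{lem:exist}
Compatibility with a given sign is an open condition on pairs of frames. Given a frame $F$, a shape $\tau'$ and a sign, there is a frame $F'$, orthogonal for $\tau'$, that is compatible with $F$ with that sign. Likewise, given a frame $F'$ and a shape $\tau$, there is a frame $F$, orthogonal for $\tau$, that is compatible with $F'$.
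\end{lemma}

\begin{proof}
Openness is clear. The geodesics through a given point contain a continuous family that crosses a given oriented geodesic at every angle in $(0,\pi)$. This proves the last statement. It also gives a continuous family of frames $F'$ in which $\gamma$ passes through $\pi/3$. As it does so, the foot of the altitude passes the midpoint of $[v,w]$, and the sign changes.
\end{proof}

\subsection{Rotating the frames}

Let $\cO$ be $\ZZ[i]$ or $\ZZ[\sqrt{-2}]$, and let $\Gamma_0=\PGL_2(\cO)$. This group is transitive on its cusp points. It preserves a tessellation of $\HH^3$ by right-angled ideal polyhedra, namely regular octahedra in the first case and cuboctahedra in the second~\cite{Hat}. Let $\cH_0$ be the set of planes that contain faces of the tessellation.

The checkerboard coloring of the faces of one polyhedron extends by reflections to $\cH_0$. With the group of color-preserving symmetries, this makes $\cH_0$ a two-colored mirror system on every manifold $M=\HH^3/\Gamma$ with $\Gamma\leq\Gamma_0$ of finite index. The same is true of $g\cH_0$ for every $g$ in the commensurator of $\Gamma_0$.

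\begin{lemma}\label{lem:rotate}
Let $T$ be a boundary torus of $M$, let $\delta>0$, and let $U$ be a non-empty open set of unordered frames that are orthogonal for the shape of $T$. Then $M$ has a two-colored mirror system whose unordered frame at $T$ is equal to a single element of $U$ with proportion at least $1-\delta$.
\end{lemma}

\begin{proof}
Conjugate $\Gamma$ in $\Gamma_0$ so that the cusp point of $T$ is $\infty$. Let $\varpi\in\cO$ be a prime lying over a large rational prime $\ell$ that splits. Let $g=\diag(\varpi^j,1)$. The frame of $g\cH_0$ at $\gamma\infty$, transported to $V_T$, is the frame of $\gamma^{-1}g\cH_0$ at $\infty$.

Let $(c,e)$ be the bottom row of $\gamma^{-1}$, and suppose that $\varpi\nmid e$. The bottom row $(c\varpi^j,e)$ of $\gamma^{-1}g$ is then unimodular, so it is also the bottom row of some $\gamma'\in\Gamma_0$. Hence $\gamma^{-1}g\gamma'^{-1}$ has the form $z\mapsto u\varpi^jz+z_0$, with $u$ a unit. Since $\gamma'$ preserves $\cH_0$ as a set of planes, the unordered frame at $\gamma\infty$ is that of $\cH_0$ at $\infty$, rotated through $j\arg\varpi$. As $\varpi/\overline\varpi$ is not a root of unity, we can choose $j$ so that this frame lies in $U$.

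The group $\Gamma_0$ is transitive on the projective line over $\cO/\varpi$. So the condition $\varpi\mid e$ holds with proportion $1/(\ell+1)$ in $\Gamma_0$, and with proportion at most $[\Gamma_0:\Gamma]/(\ell+1)$ in $\Gamma$. This is less than $\delta$ when $\ell$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a root for the dual tree. Every JSJ torus then has a \emph{parent} side and a \emph{child} side, and each piece is on the child side of at most one torus. We denote frames on the parent side by $F$, and frames on the child side by $F'$. We choose in turn the mirror systems, the wall cocycles, and the convex structures.

\medskip
\noindent\emph{Step 1: mirror systems.} We construct a mixture of two-colored mirror systems on each piece. Every system is used with both of its colorings, with equal probabilities. A frame and its opposite then have the same probability, so it is enough to keep track of unordered frames. The goal is the following property at every JSJ torus.

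\begin{enumerate}
\item[($*$)] There is a joint distribution of pairs $(F,F')$, with rational masses, whose marginals are the distributions of frames on the two sides. All of its pairs are compatible, and given $F$, the two signs are equally likely.
\end{enumerate}

Call a mixture on a piece \emph{ample} if the following holds at each torus of which the piece is the parent: every frame orthogonal for the shape of the child is compatible with some frame of positive probability. Ample mixtures exist by Lemmas~\ref{lem:exist} and~\ref{lem:rotate} and the compactness of the circle of frames. A mixture that contains an ample one with positive probability is ample.

Choose an ample mixture on the root. Suppose that an ample mixture has been chosen on the parent side of a torus $T$, and let $\mu$ be its distribution of frames at $T$. Fix an ample mixture $\mathcal A$ on the child, and a small rational number $\delta>0$.

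For each $F$ in the support of $\mu$ and each sign $\epsilon$, Lemmas~\ref{lem:exist} and~\ref{lem:rotate} give a mirror system $\cH_{F,\epsilon}$ on the child. Its frame at $T$ is compatible with $F$, with sign $\epsilon$, with proportion at least $1-\delta$. Assign this part of $\cH_{F,\epsilon}$ to the pair $(F,\epsilon)$. Assign each remaining frame at $T$, of these systems and of $\mathcal A$, to some pair with which it is compatible. This is possible because the mixture on the parent is ample.

Now give $\mathcal A$ probability $\delta$, and give $\cH_{F,\epsilon}$ an unknown probability $w_{F,\epsilon}$. We require that the total mass assigned to each pair $(F,\epsilon)$ be $\mu(F)/2$. This is a square linear system with rational coefficients, whose size does not depend on $\delta$. Its matrix is within $O(\delta)$ of the identity, and its right hand side is within $\delta$ of $(\mu(F)/2)$. For small $\delta$ it has a positive rational solution. Adding the equations shows that $\delta+\sum w_{F,\epsilon}=1$.

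The resulting mixture on the child is ample and satisfies ($*$) at $T$. We continue in this way down the tree. The joint distributions in ($*$) lift to ordered frames, by the remarks preceding Lemma~\ref{lem:exist}.

\medskip
\noindent\emph{Step 2: wall cocycles.} We will use the following device. By replacing a system in a mixture with several copies of itself, we can give each orbit of cusp points a label with any prescribed finite rational distribution, conditional on its frame. We do this simultaneously at all boundary tori of a piece.

First consider the parent side of a torus $T$. Label an orbit with frame $F$ by a pair $(F'_+,F'_-)$ and by an option, I or II. The frame $F'_\pm$ is drawn from the distribution of $F'$ in ($*$), conditional on $F$ and on the sign $\pm$. The two options are equally likely, and all these choices are independent.

Rescale $\xi$ and $\eta$ to a positively oriented rational basis adapted to $F$. By Lemma~\ref{lem:triangle}, the traces of $k(F,F'_+)$ and $k(F,F'_-)$ span lines
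\[
L_+=\RR(q_+\xi+\eta),\qquad L_-=\RR(-q_-\xi+\eta),
\]
with $q_+$ and $q_-$ positive and rational. Starting from the zero cocycle, we apply Lemma~\ref{lem:split} repeatedly and add the resulting cocycles. Each application takes place on a subgroup that preserves all the earlier ones.
\begin{enumerate}
\item[I.] Split the trace $0$ equally into $\eta$ and $-\eta$. Then split each of these points parallel to $\xi$, with mean zero, into a point of $L_+$ and a point of $L_-$. The masses on $L_+$ and $L_-$ are in the ratio $q_-:q_+$.
\item[II.] Split the trace $0$ equally into $\xi$ and $-\xi$. Then split each of these points parallel to $\eta$, with mean zero, into a point of $L_+$ and a point of $L_-$. The masses on $L_+$ and $L_-$ are in the ratio $q_+:q_-$.
\end{enumerate}
In each application we choose the Dirac measure at $0$ for the orbits that are not being split. Averaging over the two options, the trace is a non-zero point of $L_+$ or of $L_-$, each with probability $1/2$.

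To a cusp whose trace lies on $L_\pm$ we assign the unique multiple $k$ of $k(F,F'_\pm)$ with that trace. We record $F'=F'_\pm$ as its partner frame. This gives a distribution of triples $(F,F',k)$, with rational masses, which is invariant under $k\mapsto-k$. Its marginal on $(F,F')$ is the joint distribution in ($*$).

Next consider the child side of $T$. Label an orbit with frame $F'$ by a pair $\pm k$, drawn from the above distribution conditional on $F'$. By Lemma~\ref{lem:triangle}, the kite $k$ is a translate of a symmetric $F'$--kite $k'$. The trace $z'$ of $k'$ lies on the apex line of $F'$. Use Lemma~\ref{lem:split} to split the trace $0$ equally into $z'$ and $-z'$, and assign the kites $k'$ and $-k'$ accordingly. At a torus of $\partial N$ do the same with an arbitrary symmetric kite.

Each system in each mixture now has a wall cocycle, and each of its cusps has a kite with the same trace as the cocycle. At every JSJ torus the kites, modulo translation, have the same distribution on both sides.

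\medskip
\noindent\emph{Step 3: convex structures.} There are finitely many systems, so we can apply Theorem~\ref{thm:realize} to all of them with the same small $s$. This gives mixtures of properly convex structures that satisfy the hypothesis of Lemma~\ref{lem:assemble}. Hence $N$ is virtually convex. \qed

\section{Examples}\label{sec:examples}

\subsection{Whitehead link complements}

Let $M_W$ be the Whitehead link complement, which is a finite cover of $\HH^3/\PGL_2(\ZZ[i])$. Glue two copies of $M_W$ along one boundary torus of each, by any homeomorphism $f$, and call the result $N_f$. By Theorem~\ref{thm:main}, $N_f$ is virtually convex. By Theorem~\ref{thm:glue} its double is virtually convex as well. This double is a closed manifold with four Whitehead link complements as its pieces. As $f$ varies, the distance between the two cusp shapes at the torus of $N_f$ is unbounded.

The same conclusions hold for any tree of Whitehead link and Borromean rings complements.

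\subsection{Limits of the method}

The element $g$ in Lemma~\ref{lem:rotate} rotates the frames at all cusps of a piece through the same angle. A piece can therefore be adapted to only one of its neighbors, and this is why Theorem~\ref{thm:main} requires a tree. The proof also needs two-colored mirror systems whose frames are concentrated in one direction. We do not have such systems for the figure-eight knot complement, and a general cusped manifold has no mirror system at all. We do not know whether every closed $3$--manifold with only hyperbolic pieces is virtually convex.

\end{document}
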